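\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TZ}{\operatorname{Tz}}
\newcommand{\TCH}{\operatorname{TCH}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

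\begin{document}
\title[Moving lemma via the diagonal]{Moving lemma for additive Chow groups
via hypersurfaces through the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna and Park proved that the additive cycle complex of a smooth projective
variety $X$ is quasi-isomorphic to its subcomplex of cycles in good position
with respect to finitely many locally closed subsets of $X$. We give a short
proof of this theorem, for both of their modulus conditions and over any field.

The homotopy comes from a pencil of complete intersections in $X \times X$, one
member of which contains the diagonal. The proof uses no group action, no
linear projection, no extension of the ground field and no earlier moving
lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
An algebraic cycle can be restricted to a subvariety when the two meet in the
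expected dimension, and a moving lemma says that this can be arranged without
changing the class of the cycle. For rational equivalence this is due to Chow
\cite{Chow} (see also \cite{Ro}), and for higher Chow groups to Bloch and
Levine \cite{Bl1, Bl2, Le}. The purpose of this paper is to give a short proof
of the corresponding theorem for additive higher Chow groups.

These groups originate in the work of Bloch and Esnault \cite{BE} on zero
cycles. They were defined in general by Park \cite{P} and developed by Krishna
and Levine \cite{KL}. Their cycles are subject to a {\sl modulus condition},
which every homotopy has to respect. The moving lemma for them, on a smooth
projective variety $X$ over a perfect field, was proved by Krishna and Park
\cite[Theorem~4.1]{KP}, who used it to construct pull-backs and products.

The proof in \cite{KP} follows the plan of Bloch and Levine. One first treats
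$\P^r$, using a path in $SL_{r+1}$ and the transversality of a generic
translate. One then reduces to $\P^r$ by generic linear projections, whose
residual cycles are controlled by the main lemma of Chow and Roberts. Both steps
take place over transcendental extensions of the ground field. To return from
these one needs a spreading lemma compatible with the modulus, and a norm
argument if the field is finite. The later moving lemmas with modulus in
\cite{Kai, KP2} keep this plan, and we know of no earlier proof of the theorem
which departs from it.

We replace all of these steps by one construction. Let $d = \dim X$. Using
Serre's vanishing theorem, we choose forms $s_1, \dots, s_d$ on $X \times X$
which vanish on the diagonal $\Delta$, and a form $s'$ of the same degree as
$s_d$, by prescribing them at finitely many closed points. The pencil
\[
s_1 = \dots = s_{d-1} = (1-\lambda)s_d + \lambda s' = 0
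\]
is a family of correspondences from $X$ to itself, whose member at
$\lambda = 0$ is $\Delta$ plus a residual part. The diagonal acts on cycles as
the identity. The residual part and the member at $\lambda = 1$ both lower the
excess dimension of an improper intersection. An induction on the excess
finishes the proof.

Several ideas here are borrowed. The induction on the excess goes back to Chow,
and we use it in the form given to it in \cite{Le, KL, KP}. Krishna and Park
observed that for projective $X$ the modulus condition can be checked after
projecting away from $X$. Our Lemma~\ref{lem:modulus} combines their
Propositions~2.4 and 5.2 in the form we need, and we prove it in full.
Schreieder \cite{Sch} moves cohomology classes with support by moving the
diagonal and letting it act, but he obtains the motion of the diagonal from
Levine's moving lemma. Replacing a subvariety by its residual in a complete
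intersection is the classical method of linkage, applied to cycles by Hironaka
\cite{Hi}. Hypersurfaces of large degree are used for moving lemmas in
\cite{FL, GLL}, and viewing the diagonal as a divisor on a relative curve
recalls Quillen's proof of the Gersten conjecture \cite{Q}. What we add is the
observation that one elementary linkage of the diagonal,
Proposition~\ref{prop:pencil}, gives every estimate needed for the whole cycle
complex.

The paper is arranged as follows. Section~\ref{section:AHCG} recalls the
definitions and proves the one fact we need about the modulus conditions.
Section~\ref{section:prelim} states the moving lemma as Theorem~\ref{thm:ML}
and lists the rules for intersecting with divisors. The pencil is constructed in
Section~\ref{section:diagonal}, and the theorem is proved in
Section~\ref{section:proof}. The last section records two variants.

Throughout, $k$ is an arbitrary field. All $k$-schemes are separated and of
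finite type, and a {\sl variety} is an integral $k$-scheme. We put
$\dim \emptyset = -\infty$, and we fix integers $m \ge 1$ and $q \ge 0$.

\section{Additive higher Chow groups}\label{section:AHCG}
We use the notation of \cite[\S 2]{KP}. Put $\square = \P^1 \setminus \{1\}$
and, for $n \ge 1$,
\[
B_n = \G_m \times \square^{n-1} \ \subset \
\wh{B}_n = \P^1 \times (\P^1)^{n-1},
\]
with coordinates $(t, y_1, \dots, y_{n-1})$. A {\sl face} of $B_n$ is obtained
by setting some of the $y_i$, possibly none, equal to $0$ or $\infty$. On
$\wh{B}_n$ we have the divisors $F_{n,0} = \{t = 0\}$ and
$F^1_{n,i} = \{y_i = 1\}$, all disjoint from $B_n$.

\subsection{Modulus conditions}
Let $M$ be one of the two conditions $M_{sum}$ and $M_{ssup}$. To treat them
together, define a set $\sE_n$ of effective divisors on $\wh{B}_n$ by
$\sE_1 = \{0\}$ and, for $n \ge 2$,
\[
\sE_n =
\begin{cases}
\{F^1_{n,1} + \dots + F^1_{n,n-1}\} & \text{if } M = M_{sum}, \\
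\{F^1_{n,1}, \dots, F^1_{n,n-1}\} & \text{if } M = M_{ssup}.
\end{cases}
\]

\begin{defn}\label{defn:modulus}
Let $X$ be a $k$-scheme and $V \subset X \times B_n$ a closed subvariety. Let
$\ov{V}^N$ be the normalization of its closure in $X \times \wh{B}_n$, and
$\nu : \ov{V}^N \to \wh{B}_n$ the natural map. Then $V$ {\sl satisfies $M$} if,
for some $E \in \sE_n$, we have $(m+1)\,\nu^*F_{n,0} \le \nu^*E$ as Weil
divisors.
\end{defn}

For $n = 1$ this says that the closure of $V$ misses $\{t = 0\}$, which is how
admissibility in that degree is understood in
\cite[Remark~5.3, Example~12.2]{KP}.

\begin{lem}[{{\sl cf.} \cite[Propositions~2.4, 5.2]{KP}}]\label{lem:modulus}
Let $X$ be projective, and let $Z \subset X \times B_n$ be a closed subvariety
which satisfies $M$. Let $\rho : \wh{B}_{n'} \to \wh{B}_n$ be either the
identity $(n' = n)$ or the projection which forgets $y_1$ $(n' = n+1)$. Let
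$V \subset X \times B_{n'}$ be a closed subvariety whose image in $B_n$ lies in
the image of $Z$. Then $V$ satisfies $M$.
\end{lem}

\begin{proof}
Let $\alpha : \ov{Z}^N \to \wh{B}_n$ and $\beta : \ov{V}^N \to \wh{B}_n$ be the
natural maps, and choose $E \in \sE_n$ with
$(m+1)\,\alpha^*F_{n,0} \le \alpha^*E$. We have $\rho^*F_{n,0} = F_{n',0}$, and
$\rho^*E \le E'$ for some $E' \in \sE_{n'}$. So it suffices to show that
$(m+1)\,\beta^*F_{n,0} \le \beta^*E$.

Since $X$ is projective, $\alpha$ is proper. Its image is therefore closed, and
contains the image of $\beta$. Hence
$\ov{Z}^N \times_{\wh{B}_n} \ov{V}^N \to \ov{V}^N$ is proper and surjective,
and some reduced irreducible component $T$ of the fiber product maps onto
$\ov{V}^N$.

Let $v \in \ov{V}^N$ be a point of codimension one and $\tau \in T$ a point
above it. Let $f$ and $g$ be local equations of $E$ and $(m+1)F_{n,0}$ at
$\beta(v)$. Both pull back to non-zero functions on $\ov{Z}^N$, $\ov{V}^N$ and
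$T$. As $\ov{Z}^N$ is normal, $f/g$ is regular at the image of $\tau$ in
$\ov{Z}^N$. Thus $f = ag$ for some $a \in \sO_{T,\tau}$. If
${\rm ord}_v(f) < {\rm ord}_v(g)$, then $g = bf$ with $b$ in the maximal ideal
at $v$, hence in the maximal ideal of $\sO_{T,\tau}$. This gives $ab = 1$ in
$\sO_{T,\tau}$, which is absurd. So ${\rm ord}_v(g) \le {\rm ord}_v(f)$, as
required.
\end{proof}

\subsection{Additive cycle complex}
From now on, $X$ is a smooth projective variety of dimension $d$.

\begin{defn}
A closed subvariety $Z \subset X \times B_n$ of dimension $d + n - q$ is
{\sl admissible} if it satisfies $M$ and
\begin{equation}\label{eqn:good}
\dim\bigl(Z \cap (X \times F)\bigr) \le d + \dim F - q
\quad \text{for every face $F$ of $B_n$}.
\end{equation}
The free abelian group on these subvarieties is denoted by
$\un{\TZ}^q(X,n;m)$. Its elements are the {\sl admissible cycles}.
\end{defn}

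For $\epsilon \in \{0, \infty\}$, let $\partial^\epsilon_i Z$ be the
intersection of $Z$ with the divisor $\{y_i = \epsilon\}$, viewed as a cycle on
$X \times B_{n-1}$. It is again admissible. Indeed, its components inherit
\eqref{eqn:good}. They satisfy $M$ by Lemma~\ref{lem:modulus} with $n' = n$,
since a member of $\sE_n$ restricts on $\{y_i = \epsilon\}$ to zero or to a
member of $\sE_{n-1}$. The boundary map is
\[
\partial = \sum_{i=1}^{n-1} (-1)^i (\partial^\infty_i - \partial^0_i).
\]

Let $\pi_i : X \times B_n \to X \times B_{n-1}$ forget $y_i$. An admissible
variety $Z$ is {\sl degenerate} if $Z = \pi_i^*Z'$ for some $i$ and some
admissible variety $Z'$. In that case $Z' = \partial^0_i Z$. The degenerate
varieties span a subcomplex of $\un{\TZ}^q(X,\bullet;m)$. The quotient is the
{\sl additive cycle complex} $\TZ^q(X,\bullet;m)$, and its homology groups are
the {\sl additive higher Chow groups} $\TCH^q(X,n;m)$.

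\section{Preliminaries for the moving lemma}\label{section:prelim}
Our aim is the following theorem, which for perfect $k$ is
\cite[Theorem~4.1]{KP}. The subcomplex in it is defined just below.

\begin{thm}\label{thm:ML}
Let $X$ be a smooth projective variety over a field $k$, and let $\sW$ be a
finite set of locally closed subsets of $X$. For each of the modulus conditions
$M_{sum}$ and $M_{ssup}$, the inclusion
\[
\TZ^q_{\sW}(X,\bullet;m) \inj \TZ^q(X,\bullet;m)
\]
is a quasi-isomorphism.
\end{thm}

\subsection{Excess}
As in \cite{KP}, each member of $\sW$ is replaced by its irreducible components.

\begin{defn}\label{defn:excess}
The {\sl excess} $e(z)$ of an admissible cycle $z$ on $X \times B_n$, with
support $|z|$, is the least integer $e \ge 0$ such that
\[
\dim\bigl(|z| \cap (W \times F)\bigr) \le \dim W + \dim F - q + e
\]
for all $W \in \sW$ and all faces $F$ of $B_n$. Let
$C_e \subset \TZ^q(X,\bullet;m)$ be the image of the cycles of excess at most
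$e$. We put $\TZ^q_{\sW}(X,\bullet;m) = C_0$.
\end{defn}

The maps $\partial^\epsilon_i$ do not increase the excess, and the excess is at
most $q$. So we have a finite filtration by subcomplexes
\begin{equation}\label{eqn:filtration}
\TZ^q_{\sW}(X,\bullet;m) = C_0 \subset C_1 \subset \dots \subset C_q
= \TZ^q(X,\bullet;m).
\end{equation}
If $d = 0$, every excess is zero. We therefore assume $d \ge 1$.

\subsection{Intersection with divisors}\label{subsection:divisors}
Let $u_1, \dots, u_r$ be sections of line bundles on a $k$-scheme, and let
$\alpha$ be a $j$-cycle on it. Intersecting with one section at a time gives a
class
\[
u_1 \cdots u_r \cdot \alpha \in
\CH_{j-r}\bigl(|\alpha| \cap \{u_1 = \dots = u_r = 0\}\bigr).
\]
It is additive in $\alpha$ and independent of the order of the $u_i$. It
commutes with flat pull-back and satisfies the projection formula for proper
push-forward \cite[Proposition~2.3, \S 2.4]{F}. Flat pull-back and proper
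push-forward commute in Cartesian squares \cite[Proposition~1.7]{F}.

On a closed set of dimension at most $j - r$, the group $\CH_{j-r}$ is the
group of $(j-r)$-cycles. On such a set the classes above are therefore cycles,
and the rules above are equalities of cycles.

\section{Hypersurfaces through the diagonal}\label{section:diagonal}
This section contains the geometry of the proof. Let
$\Delta \subset X \times X$ be the diagonal. Let $y$ be the coordinate of
$\square$ and put $\lambda = y/(y-1)$. This identifies $\square$ with $\A^1$ and
sends $0, \infty$ to $0, 1$.

Suppose we are given sections $s_i$ of line bundles $L_i$ on $X \times X$ for
$1 \le i \le d$, and a second section $s'$ of $L_d$. We put
$\sigma = (1-\lambda)s_d + \lambda s'$ and
\[
\Gamma = \{s_1 = \dots = s_{d-1} = \sigma = 0\}
\subset X \times X \times \square.
\]
The fibers of $\Gamma$ over $y = 0$ and $y = \infty$ are the subschemes
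\[
\Gamma_0 = \{s_1 = \dots = s_d = 0\}, \qquad
\Gamma_\infty = \{s_1 = \dots = s_{d-1} = s' = 0\}
\]
of $X \times X$. If $P$ is a $k$-scheme with a morphism to $X \times X$, we
write $P_T \subset P$ for the inverse image of $T \subset X \times X$, and
$P_\Gamma \subset P \times \square$ for the inverse image of $\Gamma$.

\begin{prop}\label{prop:pencil}
Let $\sP$ be a finite set of $k$-schemes, each with a morphism to $X \times X$.
There are sections $s_1, \dots, s_d, s'$ as above and a closed subset
$R \subset X \times X$ with the following properties.
\begin{enumerate}
\item We have $\Gamma_0 = \Delta \cup R$ as sets, and $\Gamma_0 = \Delta$ as
schemes away from $R$.
\item If $P \in \sP$ and $N \in \Z$ satisfy $\dim P \le N + d$ and
$\dim P_\Delta \le N + 1$, then
\[
\dim P_R \le N, \qquad \dim P_{\Gamma_\infty} \le N, \qquad
\dim P_\Gamma \le N + 1.
\]
\end{enumerate}
\end{prop}

\begin{proof}
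Fix a very ample line bundle $\sO(1)$ on $X \times X$. For a coherent sheaf
$\sF$ and a finite set $S$ of closed points, the map
\begin{equation}\label{eqn:Serre}
H^0(X \times X, \sF(a)) \to \bigoplus_{x \in S} \sF(a) \otimes k(x)
\end{equation}
is surjective for all large $a$. This is Serre's vanishing theorem
\cite[Theorem~III.5.2]{Hart}, applied to the kernel of
$\sF \to \bigoplus_{x \in S} \sF \otimes k(x)$. We use it for $\sO$ and for the
ideal sheaf $\sI$ of $\Delta$. For $x \notin \Delta$ we have
$\sI \otimes k(x) = k(x)$. For $x \in \Delta$ this space has dimension $d$,
because $\sI/\sI^2 = \Omega^1_{X/k}$ and $X$ is smooth.

Say that a finite set of closed points of $X \times X$ {\sl marks} a locally
closed subset $A \subset P$ if it meets the image of every irreducible component
of $A$. If a closed set $T$ misses a set which marks $A$, then $A_T$ contains no
component of $A$, so that $\dim A_T \le \dim A - 1$.

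Choose $S \subset \Delta$ which marks $P_\Delta$ for every $P \in \sP$, and put
$P_0 = P \setminus P_\Delta$. For $i = 1, \dots, d$ in turn, choose $S_i$
disjoint from $\Delta$ which marks every $P_{i-1}$. By \eqref{eqn:Serre}, for
large $a_i$ there is $s_i \in H^0(\sI(a_i)) \subset H^0(\sO(a_i))$ such that
\begin{itemize}
\item $s_i$ vanishes at no point of $S_i$, and
\item for each $x \in S$, the images of $s_1, \dots, s_i$ in
$\sI \otimes k(x)$ are linearly independent, where $\sO(1)$ is trivialized
near $x$.
\end{itemize}
Then put $P_i = P_{i-1} \cap \{s_i = 0\}$. At the last step, take $a_d$ so large
that there is also an $s' \in H^0(\sO(a_d))$ which vanishes at no point of
$S \cup S_d$.

Now $\Delta$ is a closed subscheme of $\Gamma_0$. Let $R$ be the support of its
ideal sheaf in $\sO_{\Gamma_0}$. Then (1) holds. By Nakayama's lemma,
$s_1, \dots, s_d$ generate $\sI$ at each point of $S$, so $R$ misses $S$.

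Let $P$ and $N$ be as in (2). The choice of the $S_i$ gives
$\dim P_i \le N + d - i$. The set $P_R$ lies in the union of $P_d$ and
$(P_\Delta)_R$. Both have dimension at most $N$, the second because $S$ marks
$P_\Delta$. This is the first inequality.

The zero locus of $s_1, \dots, s_{d-1}$ on $P$ is $Q = P_{d-1} \cup P_\Delta$.
It has dimension at most $N + 1$ and is marked by $S \cup S_d$. Hence $s'$
vanishes identically on no irreducible component of $Q$. Since $\sigma$
restricts to $s'$ at $y = \infty$, it vanishes identically on no irreducible
component of $Q \times \square$. The zero loci of $s'$ on $Q$ and of $\sigma$ on
$Q \times \square$ are $P_{\Gamma_\infty}$ and $P_\Gamma$, so the other two
inequalities follow.
\end{proof}

\section{Moving lemma for projective varieties}\label{section:proof}
We now let $\Gamma$ act on cycles. We only have to move finitely many cycles at
a time, so $\Gamma$ may depend on them. This is why the ground field never has
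to be extended.

\subsection{Homotopy cycle}
Call a set $\sZ$ of admissible varieties, in the various $X \times B_n$,
{\sl closed under faces} if it contains the components of all
$\partial^\epsilon_i Z$ for $Z \in \sZ$.

\begin{prop}\label{prop:homotopy}
Let $\sZ$ be a finite set of admissible varieties which is closed under faces.
There is a homomorphism $H$ of degree one, from the group generated by $\sZ$ to
$\un{\TZ}^q(X,\bullet;m)$, such that for each $Z \in \sZ$:
\begin{enumerate}
\item[(a)] $e(HZ) \le e(Z)$;
\item[(b)] if $Z$ is degenerate, so is every component of $HZ$;
\item[(c)] the cycle $r(Z) = \partial HZ + H\partial Z - Z$ has excess at most
$\max\{e(Z) - 1, 0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:pencil} to the finitely many schemes
\[
P = P(Z,F,W) = \bigl(Z \cap (X \times F)\bigr) \times W,
\]
where $Z \subset X \times B_n$ is in $\sZ$, $F$ is a face of $B_n$, and
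$W \in \sW \cup \{X\}$. The map $P \to X \times X$ is
$((x,b),x') \mapsto (x,x')$.

Fix such a $P$, and put $c = \dim W + \dim F - q$. Put $e = 0$ if $W = X$ and
$e = e(Z)$ otherwise, and let $e' = \max\{e - 1, 0\}$. By \eqref{eqn:good} we
have $\dim P \le c + d$. Moreover $P_\Delta \cong Z \cap (W \times F)$ has
dimension at most $c + e$. So Proposition~\ref{prop:pencil} applies with
$N = c + e'$. Together with $P_{\Gamma_0} = P_\Delta \cup P_R$, it gives
\begin{equation}\label{eqn:bounds}
\dim P_{R \cup \Gamma_\infty} \le c + e', \qquad
\dim P_{\Gamma_0} \le c + e, \qquad
\dim P_\Gamma \le c + e' + 1.
\end{equation}

Write the points of $X \times X \times B_{n+1}$ as
$(x, x', t, y, y_1, \dots, y_{n-1})$, so that the parameter $y$ of the pencil is
the first cube coordinate. Let
$p : X \times X \times B_{n+1} \to X \times B_{n+1}$ be the proper map which
forgets $x$. We also write $p$ for its restrictions to faces. The condition
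$(x, t, y_1, \dots, y_{n-1}) \in Z$ defines a subscheme
$\wt{Z} \cong Z \times X \times \square$, which is a flat pull-back of $Z$ and
has pure dimension $2d + n + 1 - q$. Let $K = (Z \times X)_\Gamma$ be the zero
locus of $s_1, \dots, s_{d-1}, \sigma$ on $\wt{Z}$. We define
\begin{equation}\label{eqn:H}
HZ = p_*\bigl(s_1 \cdots s_{d-1} \cdot \sigma \cdot [\wt{Z}]\bigr)
\ \in \ \CH_{d+n+1-q}\bigl(p(K)\bigr).
\end{equation}

\medskip\noindent
{\bf Claim (1):} \emph{$HZ$ is an admissible cycle, and {\rm (a)} and
{\rm (b)} hold.}

\medskip
Every face $F'$ of $B_{n+1}$ arises from a face $F$ of $B_n$ by leaving $y$
free, or setting $y = 0$, or setting $y = \infty$. In these three cases,
$K \cap p^{-1}(W \times F')$ is $P_\Gamma$, $P_{\Gamma_0}$ and
$P_{\Gamma_\infty}$ respectively, where $P = P(Z,F,W)$. Its image under $p$ is
$p(K) \cap (W \times F')$. So in each case \eqref{eqn:bounds} gives
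\begin{equation}\label{eqn:support}
\dim\bigl(p(K) \cap (W \times F')\bigr) \le \dim W + \dim F' - q + e.
\end{equation}

First take $W = X$, so that $e = 0$. For $F' = B_{n+1}$ the inequality shows
that $HZ$ is a well-defined cycle. For the other faces it shows that the
components of $HZ$ satisfy \eqref{eqn:good}. These components satisfy $M$ by
Lemma~\ref{lem:modulus}, because the image of $p(K)$ in $B_n$ lies in the image
of $Z$. Thus $HZ$ is admissible. Taking $W \in \sW$ in \eqref{eqn:support}, we
get (a).

If $Z = \pi_i^*Z'$, then $Z' = \partial^0_i Z$ belongs to $\sZ$. The operations
in \eqref{eqn:H} commute with flat pull-back, so $HZ = \pi_{i+1}^* HZ'$. This
proves (b), and Claim (1).

\medskip\noindent
{\bf Claim (2):} \emph{Extend $H$ linearly, and view $Z \times X$ in
$X \times X \times B_n$. Then}
\[
\partial HZ + H \partial Z =
p_*\bigl(s_1 \cdots s_d \cdot [Z \times X]\bigr) -
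p_*\bigl(s_1 \cdots s_{d-1} \cdot s' \cdot [Z \times X]\bigr).
\]

Let $u$ be an equation of a face $F' \subset B_{n+1}$ of codimension one. By
the projection formula and the commutativity recalled in
\S\ref{subsection:divisors},
\[
u \cdot HZ =
p_*\bigl(s_1 \cdots s_{d-1} \cdot \sigma \cdot (u \cdot [\wt{Z}])\bigr)
\]
in $\CH_{d+n-q}$ of $p(K) \cap (X \times F')$. This set has dimension at most
$d + n - q$ by \eqref{eqn:support}, so the equality is one of cycles.

If $F' = \{y_i = \epsilon\}$, then $u \cdot [\wt{Z}]$ is the flat pull-back of
$\partial^\epsilon_i Z$, and we obtain
$\partial^\epsilon_{i+1} HZ = H \partial^\epsilon_i Z$. Hence
$\partial HZ + H \partial Z = \partial^0_1 HZ - \partial^\infty_1 HZ$. If $F'$
is $\{y = 0\}$ or $\{y = \infty\}$, then $u \cdot [\wt{Z}] = [Z \times X]$, and
$\sigma$ restricts to $s_d$ or $s'$ respectively. This proves Claim (2).

\medskip\noindent
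{\bf Claim (3):} \emph{Property {\rm (c)} holds.}

\medskip
Let $G = (Z \times X)_\Delta$ be the graph of $Z \to X$. It is a subvariety of
codimension $d$ in $Z \times X$, and $p$ maps it isomorphically onto $Z$. Over
the complement of $R$, the sections $s_1, \dots, s_d$ cut out $G$ as a scheme,
by Proposition~\ref{prop:pencil}(1). There they form a regular system of
parameters at the generic point of $G$, so each successive intersection has
multiplicity one at that point. Hence the cycle
\[
s_1 \cdots s_d \cdot [Z \times X] - [G]
\]
is supported on $(Z \times X)_R$. By Claim (2), the admissible cycle $r(Z)$ is
then supported on $p\bigl((Z \times X)_{R \cup \Gamma_\infty}\bigr)$. This set
meets $W \times F$ in the image of $P(Z,F,W)_{R \cup \Gamma_\infty}$, which has
dimension at most $c + e'$ by \eqref{eqn:bounds}. This proves Claim (3), and
the proposition.
\end{proof}

\subsection{Proof of the moving lemma}
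\begin{proof}[Proof of Theorem~\ref{thm:ML}]
By \eqref{eqn:filtration}, it suffices to show that $C_e/C_{e-1}$ is acyclic for
$e \ge 1$. A homology class of this complex is represented by an admissible
cycle $z$ with $e(z) \le e$, such that each component of $\partial z$ is
degenerate or has excess at most $e - 1$.

Let $\sZ$ be the smallest set which contains the components of $z$ and is closed
under faces. It is finite, so Proposition~\ref{prop:homotopy} gives
\[
z = \partial Hz + H \partial z - r(z).
\]
Consider the images of these terms in $\TZ^q(X,\bullet;m)$. By (a), $Hz$ lies in
$C_e$. By (a) and (b), $H \partial z$ lies in $C_{e-1}$. By (c), so does $r(z)$.
Thus $z$ is a boundary in $C_e/C_{e-1}$.
\end{proof}

\section{Remarks}\label{section:remarks}
\begin{remk}
For a function $\kappa : \sW \to \Z_{\ge 0}$, one also considers in
\cite[\S 4]{KP} the complex $\TZ^q_{\sW,\kappa}(X,\bullet;m)$ of cycles which
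meet each $W \times F$ in codimension at least $q - \kappa(W)$. Its inclusion in
$\TZ^q(X,\bullet;m)$ is a quasi-isomorphism by the same proof. We may assume
$X \notin \sW$. For $W \in \sW$, replace $q$ by $q - \kappa(W)$ in
Definition~\ref{defn:excess} and in the definition of $c$. The inequality
$\dim P \le c + d$ remains true, and nothing else changes.
\end{remk}

\begin{remk}
The modulus condition enters only through Lemma~\ref{lem:modulus}. If one
deletes this condition and the factor $\G_m$, then
Sections~\ref{section:prelim}--\ref{section:proof} prove the moving lemma of
Bloch and Levine for the cubical cycle complex of a smooth projective variety
over any field. In the lowest degree, this includes Chow's moving lemma for such
varieties.
\end{remk}

\begin{remk}
Projectivity is used in Lemma~\ref{lem:modulus}, in \eqref{eqn:Serre} and for
the push-forward in \eqref{eqn:H}. The argument does not cover smooth affine
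varieties, for which the moving lemma is due to Kai \cite{Kai}.
\end{remk}

\end{document}
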